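\documentclass[12pt]{amsart}
\usepackage[margin=1in,letterpaper,portrait]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\CC}{\mathbb{C}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cT}{\mathcal{T}}
\DeclareMathOperator{\SSYT}{SSYT}
\DeclareMathOperator{\Gr}{Gr}
\DeclareMathOperator{\wt}{wt}
\DeclareMathOperator{\ch}{ch}

\begin{document}

\title{Dominant monomials, tableaux, and Pl\"ucker relations}
\author{Claude}
\date{Autonomous unpublished manuscript}

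\begin{abstract}
Chang, Duan, Fraser, and Li proved that the Hernandez--Leclerc isomorphism, between a Grothendieck ring of $U_q(\widehat{\mathfrak{sl}_n})$-modules and a quotient of the coordinate ring of a Grassmannian, induces an isomorphism between the monoid of dominant monomials and a quotient of the monoid of rectangular semistandard tableaux. We give a short proof. The dominant monomial of a tableau records the slack in the inequalities that make its columns strict, and a three-term Pl\"ucker relation shows that it is the highest term in the $q$-character of the corresponding standard monomial. The proof uses no $T$-system, basis theorem, or cluster structure, and it applies to any choice of representative tableaux.
\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

Let $n\ge 2$ and $\ell\ge 0$, and put $m=n+\ell+1$. By work of Chari and Pressley \cite{CP}, the finite-dimensional simple modules $L(M)$ of the quantum affine algebra $U_q(\widehat{\mathfrak{sl}_n})$ are indexed by dominant monomials $M$. Hernandez and Leclerc \cite{HL10} singled out a monoidal category $\cC_\ell$ of modules, whose simple objects are indexed by a finitely generated free commutative monoid $\cP^+_\ell$. They identified its Grothendieck ring with a quotient of the homogeneous coordinate ring of a Grassmannian,
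\[
\Phi\colon K_0(\cC_\ell)\xrightarrow{\ \cong\ }\CC[\Gr(n,m,\sim)].
\]
In this quotient, every Pl\"ucker coordinate indexed by an interval is equal to $1$.

Chang, Duan, Fraser, and Li \cite{CDFL} used $\Phi$ to label simple modules by tableaux. Rectangular semistandard tableaux with $n$ rows and entries at most $m$ form a monoid under row-wise union. Setting the interval columns equal to $1$ gives a quotient monoid $\SSYT(n,[m],\sim)$. One expands $\Phi([L(M)])$ in the standard monomials $P_T$ of the tableaux with {\sl small gaps}, and defines $\widetilde\Phi(M)$ to be the class of the tableau of highest weight in the expansion. The subject of this paper is the following theorem, on which their dictionary between modules and tableaux is built.

\begin{theorem}[{\cite[Theorems 1.1 and 3.17]{CDFL}}]\label{thm:intro}
The map $\widetilde\Phi\colon\cP^+_\ell\to\SSYT(n,[m],\sim)$ is well defined and is a monoid isomorphism.
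\end{theorem}

The proof in \cite{CDFL} goes through eight lemmas and a basis theorem. It computes $\Phi$ on all fundamental modules by means of the $T$-system for Kirillov--Reshetikhin modules \cite{Her}. It takes from \cite[Theorem 5.1]{HL16} the fact that the small gaps monomials form a basis. It constructs the inverse map $\Psi$ by a recursive factorization of tableaux, which then has to be shown to be unique and multiplicative.

Our proof starts from $\Psi$ and has two steps. First, the columns of an array are strict exactly when certain differences of row counts $e_{r,t}$ are nonnegative. We take these numbers as the exponents of $\Psi(T)$. They are additive and they forget precisely the interval columns, which settles the combinatorics (Lemma~\ref{lem:monoid}). Second, we prove the following by induction with a three-term Pl\"ucker relation.

\begin{proposition}[Proposition~\ref{prop:pointed}]\label{prop:intro}
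For every tableau $T$, the $q$-character of $\Phi^{-1}(P_T)$ equals $\Psi(T)$ plus terms of strictly lower weight.
\end{proposition}

Thus standard monomials and simple modules are related by a unitriangular matrix, and Theorem~\ref{thm:intro} follows by inverting it. Besides the map $\Phi$, which is needed to state the theorem, the only representation theory used is that $q$-characters are multiplicative and that $L(M)$ has highest weight $\wt(M)$. The basis theorem and the images of the fundamental modules come out as consequences. Moreover, the small gaps tableaux may be replaced by any other set of representatives (Theorem~\ref{thm:main}).

\begin{example}
We show one step of the induction for $n=3$ and $m=6$. Consider
\[
P_{134}P_{246}=P_{146}P_{234}+P_{124}P_{346},
\]
and suppose that Proposition~\ref{prop:intro} is known for the five coordinates other than $P_{246}$. The two products on the right have highest monomials $Y_{2,0}Y_{2,-2}Y_{1,-5}$ and $Y_{1,-1}Y_{1,-5}$. The weight of the first exceeds that of the second by the simple root $\alpha_2$. Since $P_{134}$ has highest monomial $Y_{2,0}$, the coordinate $P_{246}$ has highest monomial $Y_{2,-2}Y_{1,-5}$.
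\end{example}

Several ingredients have appeared before. Row counts are Gelfand--Tsetlin coordinates, whose additivity is noted in \cite[Remark 3.7]{CDFL}; see also Shen and Weng \cite{SW}. Early and Li \cite[Section 5]{EL} describe the quotient monoid in terms of generalized positive roots. The formula \eqref{eq:column} for $\Psi$ on a column is recorded by Li \cite[Section 1.1]{Li}. Keeping the higher of the two terms of an exchange relation is the idea behind the $g$-vector recursion of Fomin and Zelevinsky \cite{FZ}. It appears in \cite[Section 4]{CDFL} as an application of Theorem~\ref{thm:intro}, whereas we use it to prove that theorem. That three-term relations lead from the initial Pl\"ucker coordinates to all the others is familiar from work of Scott \cite{Sco}. Leading terms of Pl\"ucker coordinates in related charts were computed with flows by Rietsch and Williams \cite[Section 14]{RW}, and as $g$-vectors in \cite[Section 7.2]{BCMN}.

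Recently, Feigin and Li \cite[Theorem B]{FL} proved that the standard monomials of reduced tableaux form a basis of $\CC[\Gr(n,m,\sim)]$ and of more general specializations. Li \cite{Li} obtained a quantum version of $\Phi$ that matches the dual canonical basis with the $(q,t)$-characters of simple modules. This is much stronger than Theorem~\ref{thm:intro}, and its proof compares presentations and bar involutions of the two quantum algebras. We do not use these results.

Section~\ref{sec:background} states the facts that we need about $q$-characters and about $\Phi$. Section~\ref{sec:main} contains the proof, followed by its consequences for the elements $\ch(T)$ of \cite{CDFL}.

\subsection*{Notation}
\begin{itemize}
\item $[a,b]=\{a,a+1,\dots,b\}$ and $[b]=[1,b]$; throughout, $m=n+\ell+1$.
\item $\omega_1,\dots,\omega_{n-1}$ are the fundamental weights of $\mathfrak{sl}_n$, and $\omega_0=\omega_n=0$. The simple roots are $\alpha_i=2\omega_i-\omega_{i-1}-\omega_{i+1}$.
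\item $\mu<\lambda$ means that $\lambda-\mu$ is a nonempty sum of simple roots.
\item A {\sl column} is an $n$-element subset $J=\{j_1<\dots<j_n\}$ of $[m]$, with $j_r$ placed in row $r$.
\end{itemize}

\section{\texorpdfstring{$q$-characters}{q-characters} and the Grassmannian}\label{sec:background}

\subsection{Finite-dimensional modules}
Fix $q\in\CC^\times$, not a root of unity. All $U_q(\widehat{\mathfrak{sl}_n})$-modules are finite-dimensional and of type $1$. Let $\cP$ be the group of Laurent monomials in variables $Y_{i,s}$, where $i\in[n-1]$ and $s\in\ZZ$. Let $\wt$ be the homomorphism from $\cP$ to the weight lattice with $\wt(Y_{i,s})=\omega_i$. The monoid $\cP^+_\ell\subset\cP$ is freely generated by the variables
\[
y_{r,t}=Y_{n-r,\,n-r-2t},\qquad r\in[n-1],\quad t\in[\ell+1].
\]
For $M\in\cP_\ell^+$, let $L(M)$ be the simple module of highest $l$-weight $M$. The category $\cC_\ell$ consists of the modules whose composition factors are all of this form. Its complexified Grothendieck ring $K_0(\cC_\ell)$ has basis $\{[L(M)]\}_{M\in\cP^+_\ell}$.

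\begin{definition}
A Laurent polynomial $f\in\CC\cP$ is {\sl pointed at} $M\in\cP$ if $f-M$ is a linear combination of monomials $N$ with $\wt(N)<\wt(M)$.
\end{definition}

We borrow the word from Qin \cite{Qin}, who uses a different order. If $f$ is pointed at $M$ and $g$ is pointed at $N$, then $fg$ is pointed at $MN$.

The $q$-character of Frenkel and Reshetikhin \cite{FR} is an algebra homomorphism $\chi_q\colon K_0(\cC_\ell)\to\CC\cP$ which becomes the ordinary character on applying $\wt$. The weight $\wt(M)$ has multiplicity one in $L(M)$, and all other weights are lower \cite[Section 12.2]{CP}. In other words,
\begin{equation}\label{eq:highest}
\chi_q(L(M))\text{ is pointed at }M.
\end{equation}

\subsection{The Hernandez--Leclerc isomorphism}
The homogeneous coordinate ring $\CC[\Gr(n,m)]$ has one Pl\"ucker coordinate $P_J$ for each column $J$. Let $K\subset[m]$ have $n-2$ elements, and write $Kab$ for $K\cup\{a,b\}$. For $a<b<c<d$ in $[m]\setminus K$ we have the three-term Pl\"ucker relation
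\begin{equation}\label{eq:plucker}
P_{Kac}P_{Kbd}=P_{Kad}P_{Kbc}+P_{Kab}P_{Kcd}.
\end{equation}
The {\sl trivial} columns are the intervals $C_t=[t,t+n-1]$ with $t\in[\ell+2]$. The ring $\CC[\Gr(n,m,\sim)]$ is obtained by imposing the relations $P_{C_t}=1$.

The Hernandez--Leclerc isomorphism \cite[Section 13]{HL10}, normalized as in \cite[Theorem 2.1]{CDFL}, is the algebra isomorphism $\Phi\colon K_0(\cC_\ell)\to\CC[\Gr(n,m,\sim)]$ defined by
\begin{equation}\label{eq:initial}
\Phi([L(y_{r,1}y_{r,2}\cdots y_{r,t})])=P_{[1,r]\cup[r+t+1,\,n+t]},\qquad r\in[n-1],\quad t\in[\ell+1].
\end{equation}
We call the columns in \eqref{eq:initial} {\sl initial}. We will work with the algebra homomorphism
\[
\theta=\chi_q\circ\Phi^{-1}\colon\CC[\Gr(n,m,\sim)]\to\CC\cP .
\]

\section{Tableaux and simple modules}\label{sec:main}

\subsection{The dominant monomial of a tableau}
We first recall the definitions of \cite[Section 3]{CDFL}. By an {\sl array} we mean a rectangular array, possibly empty, with entries in $[m]$ and with $n$ weakly increasing rows. The product $S\cup T$ of two arrays is formed by merging corresponding rows as multisets. A {\sl tableau} is an array whose columns increase strictly, and $\SSYT(n,[m])$ is the set of tableaux. A tableau $T$ is the $\cup$-product of its columns $J$. Its {\sl standard monomial} $P_T$ is the product of the $P_J$, and its {\sl weight} is the sum of the weights
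\begin{equation}\label{eq:weight}
\wt(J)=\sum_{r=1}^{n-1}(j_{r+1}-j_r-1)\,\omega_{n-r}.
\end{equation}

The array $T_{\rm red}$ is obtained by deleting from the rows of $T$ the largest possible $\cup$-product of trivial columns. We write $S\sim T$ if $S_{\rm red}=T_{\rm red}$, and $\SSYT(n,[m],\sim)$ is the set of classes. A tableau has {\sl small gaps} if all of its columns are among the {\sl fundamental} columns
\[
F_{r,t}=[t,t+n]\setminus\{r+t\},\qquad r\in[n-1],\quad t\in[\ell+1].
\]

For an array $T$, for $r\in[n-1]$, and for $t\in\ZZ$, put
\[
e_{r,t}(T)=\#\{\text{entries $<r+t$ in row $r$}\}-\#\{\text{entries $\le r+t$ in row $r+1$}\}.
\]
These numbers are additive under $\cup$. For a column $J$, we have $e_{r,t}(J)=1$ if $j_r<r+t<j_{r+1}$, and $e_{r,t}(J)=0$ otherwise. The first case forces $t\in[\ell+1]$, because $j_r\ge r$ and $j_{r+1}\le r+\ell+2$. Hence for a tableau $T$ all the $e_{r,t}(T)$ are nonnegative, and they vanish for $t\notin[\ell+1]$.

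\begin{definition}
The dominant monomial of a tableau $T$ is
\[
\Psi(T)=\prod_{r=1}^{n-1}\prod_{t=1}^{\ell+1}y_{r,t}^{\,e_{r,t}(T)}\in\cP_\ell^+ .
\]
\end{definition}

Thus $\Psi(T)$ is the product, over the columns $J$ of $T$, of the monomials
\begin{equation}\label{eq:column}
\Psi(J)=\prod_{r=1}^{n-1}\ \prod_{t\,:\,j_r<r+t<j_{r+1}}y_{r,t}.
\end{equation}
Comparing with \eqref{eq:weight}, we see that $\wt(\Psi(T))=\wt(T)$.

\begin{lemma}\label{lem:monoid}
Tableaux form a monoid under $\cup$, and $\Psi$ induces an isomorphism of monoids $\SSYT(n,[m],\sim)\to\cP^+_\ell$. Each class contains exactly one tableau with small gaps.
\end{lemma}

\begin{proof}
An array with all $e_{r,t}\ge0$ is a tableau. Indeed, if the $k$th entry of row $r+1$ is $x$, then $e_{r,x-r}\geq 0$ shows that row $r$ has at least $k$ entries smaller than $x$. Since $e_{r,t}$ is additive and vanishes on trivial columns, it follows that $S\cup T$ and $T_{\rm red}$ are tableaux whenever $S$ and $T$ are, and that $\Psi$ is a homomorphism.

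Let $\nu_{r,t}$ be the multiplicity in row $r$ of $T$ of the number $r+t-1$, which is the $r$th entry of $C_t$. The corresponding multiplicity for $T_{\rm red}$ is $\nu_{r,t}-\min_s\nu_{s,t}$. So knowing $T_{\rm red}$ is equivalent to knowing all the differences
\[
\nu_{r,t}-\nu_{r+1,t}=e_{r,t}(T)-e_{r,t-1}(T).
\]
As $e_{r,0}(T)=0$, this is equivalent to knowing $\Psi(T)$. Hence $S\sim T$ if and only if $\Psi(S)=\Psi(T)$. In particular $\cup$ descends to classes, and $\Psi$ is injective on classes.

Finally, $\Psi(F_{r,t})=y_{r,t}$. As observed in \cite{CDFL}, the fundamental columns form a chain in the entrywise order:
\[
F_{n-1,1}\le\dots\le F_{1,1}\le F_{n-1,2}\le\dots\le F_{1,2}\le\cdots .
\]
So each multiset of fundamental columns is the multiset of columns of exactly one tableau. Therefore $\Psi$ maps the small gaps tableaux bijectively onto $\cP_\ell^+$.
\end{proof}

\subsection{Standard monomials and modules}
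We now state the main result.

\begin{theorem}\label{thm:main}
Let $\cT$ be a set of tableaux containing exactly one member of each $\sim$-class, for instance the set of tableaux with small gaps. For $M\in\cP_\ell^+$, let $T_M$ be the element of $\cT$ with $\Psi(T_M)=M$. Then $\{P_T\}_{T\in\cT}$ is a basis of $\CC[\Gr(n,m,\sim)]$, and
\begin{equation}\label{eq:expansion}
\Phi([L(M)])=P_{T_M}+\sum_{\substack{T\in\cT\\ \wt(T)<\wt(T_M)}}c_TP_T
\end{equation}
for some $c_T\in\CC$. Consequently $\widetilde\Phi$ is well defined, and it is the monoid isomorphism inverse to $\Psi$.
\end{theorem}

We prove a lemma on pointed Laurent polynomials, then show that standard monomials are pointed, and then deduce the theorem.

\begin{lemma}\label{lem:pointed}
\leavevmode
\begin{enumerate}
\item Let $E\subset\cP$ be finite and nonempty, and let $f=\sum_{N\in E}c_Nf_N$, where $c_N\in\CC^\times$ and $f_N$ is pointed at $N$. Then $f\neq0$. If $f$ is pointed at $M$, then so is $\sum_{N\in E}c_NN$.
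\item Let $f,g\in\CC\cP$. If $g$ is pointed at $M'$ and $fg$ is pointed at $MM'$, then $f$ is pointed at $M$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) If the weight of $N\in E$ is maximal among the weights of $E$, then $N$ occurs in no $f_{N'}$ with $N'\ne N$. Its coefficient in $f$ is therefore $c_N$, and $f\ne0$. Suppose that $f$ is pointed at $M$. Then these maximal weights, and hence all weights of $E$, are at most $\wt(M)$. Since $M$ occurs in some $f_N$, we must have $M\in E$. Any $N\in E$ of weight $\wt(M)$ is maximal, so it occurs in $f$ with coefficient $c_N$. This forces $N=M$ and $c_M=1$.

(2) Write $f=\sum c_NN$. Then $fg=\sum c_N(Ng)$, and $Ng$ is pointed at $NM'$. By (1), $fM'$ is pointed at $MM'$, so $f$ is pointed at $M$.
\end{proof}

\begin{proposition}\label{prop:pointed}
For every tableau $T$, the Laurent polynomial $\theta(P_T)$ is pointed at $\Psi(T)$.
\end{proposition}

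\begin{proof}
By multiplicativity it suffices to treat columns. Call a column $J$ {\sl good} if $\theta(P_J)$ is pointed at $\Psi(J)$. Trivial columns are good, since for them $P_J=1$ and $\Psi(J)=1$. Initial columns are good by \eqref{eq:highest}, \eqref{eq:initial}, and \eqref{eq:column}.

For a column $J$, let $d$ be its largest entry and let $a$ be the least positive integer not in $J$. Suppose that some column is not good. Choose such a column $J$ with $d$ minimal; subject to this, with $a$ maximal; and subject to both, with the sum of its entries maximal.

Since $J$ is neither trivial nor initial, the set $J\setminus[1,a-1]$ is nonempty and is not an interval. So there is $b\in J$ with $a<b<d$ such that $c=b+1\notin J$. Put $K=J\setminus\{b,d\}$, so that $J=Kbd$ and $a<b<c<d$. The other five columns in \eqref{eq:plucker} are good, by the choice of $J$:
\begin{itemize}
\item $Kab$, $Kac$, and $Kbc$ have largest entry less than $d$;
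\item $Kad$ has largest entry $d$ and contains $[1,a]$;
\item $Kcd$ has the same $d$ and $a$ as $J$, and a larger sum.
\end{itemize}

Let $p\in[n-1]$ be the row of $b$ in $Kbd$. Then $c$ lies in row $p+1$ of $Kac$. Exchanging the top $p$ entries of $Kac$ with those of $Kbd$ produces $Kbc$ and $Kad$. Hence $Kac\cup Kbd=Kad\cup Kbc$ as two-column tableaux, and we may put
\[
M=\Psi(Kac)\Psi(Kbd)=\Psi(Kad)\Psi(Kbc).
\]
Next, $Kcd$ arises from $Kbd$ by adding $1$ to the entry in row $p$, and $Kab$ arises from $Kac$ by subtracting $1$ from the entry in row $p+1$. By \eqref{eq:weight},
\begin{align*}
\wt(Kab)+\wt(Kcd)&=\wt(M)+(\omega_{n-p+1}-\omega_{n-p})-(\omega_{n-p}-\omega_{n-p-1})\\
&=\wt(M)-\alpha_{n-p}.
\end{align*}
So $\theta$ sends the right side of \eqref{eq:plucker} to a Laurent polynomial pointed at $M$. Thus $\theta(P_{Kac})\theta(P_J)$ is pointed at $\Psi(Kac)\Psi(J)$. By Lemma~\ref{lem:pointed}(2) the column $J$ is good, a contradiction.
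\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
By Proposition~\ref{prop:pointed} and Lemma~\ref{lem:monoid}, the $\theta(P_T)$ with $T\in\cT$ are pointed at distinct monomials. Hence these $P_T$ are linearly independent, by Lemma~\ref{lem:pointed}(1).

Expand $P_{T_M}$ in the basis $\{\Phi([L(N)])\}_{N\in\cP_\ell^+}$ and apply $\theta$. Since $\theta(P_{T_M})$ is pointed at $M$ and $\chi_q(L(N))$ is pointed at $N$, Lemma~\ref{lem:pointed}(1) shows that the expansion has the form
\[
P_{T_M}=\Phi([L(M)])+\sum_{\wt(N)<\wt(M)}d_N\,\Phi([L(N)]).
\]
Only finitely many dominant weights lie below a given one, and $\wt(T_N)=\wt(N)$. So \eqref{eq:expansion} follows by induction on $\wt(M)$. In particular the $P_T$ with $T\in\cT$ span, and they form a basis.

By \eqref{eq:expansion}, $T_M$ is the unique tableau of highest weight in the expansion of $\Phi([L(M)])$. Taking for $\cT$ the small gaps tableaux, we find that $\widetilde\Phi(M)$ is the class of $T_M$. Thus $\widetilde\Phi$ is the inverse of the isomorphism in Lemma~\ref{lem:monoid}. This also proves Theorem~\ref{thm:intro}.
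\end{proof}

\begin{remark}
Any set of pairwise inequivalent tableaux extends to a set $\cT$. So $\widetilde\Phi(M)$ can be read off from every expression of $\Phi([L(M)])$ in standard monomials of pairwise inequivalent tableaux. Some such condition is needed, since standard monomials become linearly dependent in the quotient. For example, $P_{134}P_{235}=P_{135}+1$ in $\CC[\Gr(3,6,\sim)]$.
\end{remark}

\subsection{Fundamental modules and \texorpdfstring{$\ch(T)$}{ch(T)}}
The following statement is the one derived from the $T$-system in \cite[Lemma 3.9]{CDFL}.

\begin{corollary}\label{cor:fundamental}
For $r\in[n-1]$ and $t\in[\ell+1]$, we have $\Phi([L(y_{r,t})])=P_{F_{r,t}}$.
\end{corollary}

\begin{proof}
Apply \eqref{eq:expansion} with the small gaps tableaux. The weight $\omega_{n-r}$ is minuscule, so no dominant weight lies strictly below it, and the sum is empty.
\end{proof}

\begin{remark}
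Put $\ch(T)=\Phi([L(\Psi(T))])$. In \cite{CDFL}, Theorem~\ref{thm:intro} is used to transfer two deep results of other authors to these elements. By Qin \cite{Qin} and Kashiwara, Kim, Oh, and Park \cite{KKOP}, cluster monomials in $K_0(\cC_\ell)$ are classes of real simple modules, so their images under $\Phi$ have the form $\ch(T)$. A formula of Arakawa and Suzuki \cite{AS}, as translated in \cite[Theorem 5.4]{CDFL}, writes $[L(\Psi(T))]$ as a polynomial in the classes $[L(y_{r,t})]$. By Corollary~\ref{cor:fundamental}, $\ch(T)$ is the same polynomial in the $P_{F_{r,t}}$. These two outside results play no part in the proof above, and we do not reprove them.
\end{remark}

\end{document}
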